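\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CHAT}{\widehat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\divr}{div}

\begin{document}

\title[Toy Teichm\"uller spaces revisited]{Toy Teichm\"uller spaces revisited:\\ short proofs of exhaustion and linear divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chernov, Flores, Fortier Bourque, Lee and Yang proved that the Teichm\"uller spaces of the pentagon and of the punctured triangle are increasing unions of convex regular pentagons and triangles respectively, and that both have at most linear divergence. We give short proofs of these results. The two exhaustions come from one application of the mean value inequality, and the divergence bound from stretching two disjoint annuli.
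\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_5$ be the \emph{pentagon}, a closed disk with $5$ labelled points on its boundary, and let $\Sigma_3$ be the \emph{punctured triangle}, a closed disk with $3$ labelled points on its boundary and one in its interior. For $n\in\{3,5\}$, the Teichm\"uller space $\T_n$ is the set of conformal structures on $\Sigma_n$ up to conformal maps respecting the labels. With the Teichm\"uller metric, $\T_n$ is a uniquely geodesic space homeomorphic to the plane, and the dihedral group $D_n$ acts on it by isometries.

A subset of $\T_n$ is \emph{convex} if it contains the geodesic segment between any two of its points. A \emph{geodesic $n$-gon} is a compact region bounded by a simple closed curve made of $n$ geodesic segments. We call it \emph{regular} if $D_n$ preserves it and permutes its vertices like those of a regular Euclidean $n$-gon.

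The purpose of this note is to give simple proofs of the main results of Chen, Chernov, Flores, Fortier Bourque, Lee and Yang \cite{Toy}, which are the following.

\begin{thm}\label{thm:pent}
There is an increasing family of convex regular geodesic pentagons whose union is $\T_5$.
\end{thm}

\begin{thm}\label{thm:tri}
There is an increasing family of convex regular geodesic triangles whose union is $\T_3$.
\end{thm}

As noted in \cite{Toy}, this settles a question of Masur \cite{MasurSurvey} for these two spaces.

\begin{cor}
Compact subsets of $\T_5$ and $\T_3$ have compact closed convex hulls.
\end{cor}
\begin{proof}
The polygons are compact and convex, and the proof of Proposition \ref{prop:criterion} shows that every ball lies in one of them.
\end{proof}

The third result concerns two unit speed geodesic rays $\eta$ and $\nu$ issuing from a point $p$. Their \emph{divergence} $\divr(\eta,\nu,r)$ is the infimal length of a path from $\eta(r)$ to $\nu(r)$ which stays at distance at least $r$ from $p$. Duchin and Rafi \cite{DuchinRafi} found a sharp quadratic upper bound for surfaces without boundary whose Teichm\"uller space has real dimension at least $4$. In $\T_n$ the bound is linear.

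\begin{thm}\label{thm:div}
Let $n\in\{3,5\}$ and $p\in\T_n$. There is a constant $D$ such that
$$\divr(\eta,\nu,r)\leq 2nr+D$$
for all geodesic rays $\eta,\nu$ from $p$ and all $r>0$.
\end{thm}

The slopes obtained in \cite{Toy} are $18$ for $\T_5$ and $12$ for $\T_3$; here they are $10$ and $6$. That paper also embeds $\T_5$ and $\T_3$ in other Teichm\"uller spaces by covering constructions. This is independent of the theorems above and we do not revisit it.

The proofs in \cite{Toy} classify the measured foliations and quadratic differentials on each surface, construct three explicit families of geodesics, and use a series of extremal length estimates to locate their crossings with the axes of symmetry. An alternative for the pentagon, sketched in \cite[Section 3.8]{Toy}, replaces the last step by Masur's theorem on limits of rays in Thurston's compactification \cite{MasurTwo}.

We use none of these tools, and we never determine the geodesics that bound the polygons. The point is that a side of $\Sigma_n$ consists of horizontal and vertical arcs for every quadratic differential, so its flat length is unbounded along every bi-infinite geodesic. On the other hand, the mean value inequality bounds this length on an entire sector between two axes of symmetry. The sector thus contains no bi-infinite geodesic, which forces the sides of the polygons to go to infinity with their vertices. Unlike the estimates of \cite{Toy}, this argument gives no rate of escape. None is needed, because Theorem \ref{thm:div} has a direct proof that does not involve the polygons.

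From \cite{Toy} we keep the use of the dihedral symmetry, the convexity of half-planes, the construction of the polygons from half-planes, and the plan of bounding divergence by a loop around the origin. Whatever we need of this is proved below. Passing from long segments to a limiting geodesic is a familiar device; see for instance \cite[Proposition 5.1]{Klarreich}. Our loop is an elementary version of the detours of Duchin and Rafi, which keep some curve short at all times. Stretching two annuli takes the place of Minsky's product regions theorem \cite{Minsky}, and produces a quadrant like those in the model of Farb and Masur \cite{FarbMasur}.

\section{Preliminaries}\label{sec:prelim}

We first recall the classical facts that we use, then draw two consequences of the dimension being $2$. Throughout, $n\in\{3,5\}$ and $\T=\T_n$. A \emph{side} of $\Sigma_n$ is a boundary arc between consecutive marked points. No markings are needed, since an orientation-preserving homeomorphism of $\Sigma_n$ fixing each marked point is isotopic to the identity relative to these points.

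\subsection{Teichm\"uller metric}

The distance $d(X,Y)$ is the infimum of $\frac12\log K$ over the $K$-quasiconformal maps $X\to Y$ that respect the labels. A $K$-quasiconformal map changes the modulus of an annulus by a factor at most $K$ \cite{Ahlfors}. By a \emph{line} we mean an isometrically embedded copy of $\RR$ in $\T$.

\subsection{Quadratic differentials}

For $X\in\T$, let $\Q(X)$ be the space of quadratic differentials on $X$ which are real along the boundary and holomorphic apart from at most simple poles at the marked points. It is a real vector space of dimension $2$, normed by the area $\int_X|q|$. Lengths with respect to $q$ are measured in the flat metric $|q|^{1/2}$.

Suppose that $q$ has area $1$ and let $t\in\RR$. Composing the natural coordinates $\int\sqrt q$ with the map $x+iy\mapsto e^tx+ie^{-t}y$ gives a new surface $X_t\in\T$ and a differential $q_t\in\Q(X_t)$ of area $1$. We set $\exp_X(tq)=X_t$.

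\subsection{Teichm\"uller's theorem}

We use this theorem in the following standard form \cite{Teichmuller,Bers,Abikoff}. The bordered case follows from the case without boundary by doubling.

\begin{thm}\label{thm:teich}
Any two points $X,Y\in\T$ are joined by a unique geodesic segment $[X,Y]$. For every $X$, the map $\exp_X:\Q(X)\to\T$ is a homeomorphism. The lines through $X$, parametrized by arclength from $X$, are exactly the paths $t\mapsto\exp_X(tq)$ with $q$ of area $1$.
\end{thm}

In particular, closed balls are compact and two distinct points lie on exactly one line.

\subsection{Half-planes}

Let $L$ be a line and $X\in L$. In the chart $\exp_X$, all lines through $X$ are straight. Hence $\T\setminus L$ has two components, and any other line through $X$ crosses from one to the other at $X$. The closures of these components are the \emph{half-planes} bounded by $L$. They are convex: a segment which left a half-plane and came back would meet $L$ twice, and so would lie in $L$.

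\subsection{The axes of symmetry}\label{subsec:axes}

The group $D_n$ acts on $\T$ by relabelling the boundary marked points, the reflections also reversing orientation. The action is faithful, since a generic surface has no symmetry. It fixes the \emph{origin} $o\in\T$, which is the unit disk marked at the $n$th roots of unity, and also at $0$ when $n=3$.

In the chart $\exp_o$ the action is linear. It is therefore orthogonal for some inner product on $\Q(o)$, and being faithful, it is the usual action of $D_n$ on the Euclidean plane. From now on we use this chart to speak of angles and of scalar multiples in $\T$. Thus:
\begin{itemize}
\item the lines through $o$ are the Euclidean straight lines through $o$;
\item the fixed sets of the $n$ reflections, called the \emph{axes}, are lines through $o$ which cut $\T$ into $2n$ sectors of angle $\pi/n$.
\end{itemize}
Lines that miss $o$ need not be straight, and convexity always refers to the Teichm\"uller metric. Let $\rho\in D_n$ be the element acting as the rotation by $2\pi/n$.

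\section{Regular polygons}

\subsection{Construction}

Let $v\neq o$ be a point on an axis, and put $v_j=\rho^jv$ for $j\in\ZZ/n\ZZ$.

\begin{lem}\label{lem:polygon}
The segments $[v_j,v_{j+1}]$ bound a convex regular geodesic $n$-gon $P(v)$ containing $o$. Moreover, $P(v)\subset P(\lambda v)$ for $\lambda\geq1$.
\end{lem}
\begin{proof}
Let $L_j$ be the line through $v_j$ and $v_{j+1}$. It misses $o$, because lines through $o$ are straight. Let $H_j$ be the half-plane bounded by $L_j$ that contains $o$. The set $P(v)=\bigcap_jH_j$ is convex and $D_n$-invariant.

We check that $P(v)$ contains every $v_j$. Let $\sigma\in D_n$ be the reflection exchanging $v_0$ and $v_1$, and let $M$ be the line through $o$ perpendicular to its axis. If $L_0$ contained a point $w\in M$, it would contain $\sigma w=-w$ and hence $o$. So $L_0$ lies strictly on one side of $M$. The half-plane on the other side is connected, contains $o$ and misses $L_0$, so it lies in $H_0$. It also contains all the $v_j$ other than $v_0$ and $v_1$, as these make an angle at least $3\pi/n>\pi/2$ with the bisector of $v_0$ and $v_1$. Thus $H_0$ contains every $v_j$, and by symmetry so does $P(v)$. By convexity, $P(v)$ contains the segments $[v_j,v_{j+1}]$.

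A ray from $o$ meets $L_0$ at most once. The polar angle is therefore strictly monotone along $[v_0,v_1]$, and it changes by $2\pi/n$ since this segment misses $M$. Hence the $n$ segments form a simple closed curve that meets each ray from $o$ exactly once. Up to that point the ray lies in $P(v)$ by convexity. Beyond it, the ray has crossed some $L_j$ and lies outside $H_j$. So $P(v)$ is the region bounded by the curve.

Finally, the convex set $P(\lambda v)$ contains $o$ and each $\lambda v_j$, hence each $v_j$, hence the sides of $P(v)$, hence $P(v)$.
\end{proof}

\subsection{A region without lines}

Fix a side $s$ of $\Sigma_n$ and consider the disk
$$U=\left\{z\in\CC: \left|z-\tfrac12\right|<\tfrac{\sqrt3}{2}\right\}.$$
Let $\Omega\subset\T$ be the set of surfaces which can be represented as the closed upper half-plane $\overline\HH\cup\{\infty\}$ with $s=[0,1]$ and with no marked point in $U$ other than $0$ and $1$.

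\begin{lem}\label{lem:noline}
$\Omega$ contains no line.
\end{lem}
\begin{proof}
Represent $X\in\Omega$ as above and let $q=Q(z)\,dz^2\in\Q(X)$ have area $1$. By Schwarz reflection, $f(z)=z(1-z)Q(z)$ extends holomorphically to $U$. On $U$ we have $|z(1-z)|=|\frac14-(z-\frac12)^2|\leq1$, so $\int_U|f|\leq2$. The disk of radius $1/3$ about any $x\in[0,1]$ lies in $U$, and the mean value inequality gives $|f(x)|\leq18/\pi<6$. The $q$-length of $s$ is therefore
\begin{equation}\label{eq:bound}
\int_0^1|Q(x)|^{1/2}\,dx\leq\sqrt6\int_0^1\frac{dx}{\sqrt{x(1-x)}}=\pi\sqrt6 .
\end{equation}

Now let $t\mapsto X_t$ be any line, with its differentials $q_t$ of area $1$. Since $q_0$ is real along the boundary, $s$ is a finite union of horizontal and vertical arcs. Let $a$ and $b$ be the total $q_0$-lengths of the arcs of each kind, so that $a+b>0$. The $q_t$-length of $s$ equals $ae^t+be^{-t}$, which is unbounded on $\RR$. By \eqref{eq:bound}, some $X_t$ lies outside $\Omega$.
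\end{proof}

\subsection{Exhaustion}

Call $W\subset\T$ a \emph{wide sector} if it is the intersection of two half-planes bounded by distinct axes, and its interior meets a third axis.

\begin{prop}\label{prop:criterion}
If $\Omega$ contains a wide sector, then $\T$ is the union of an increasing family of convex regular geodesic $n$-gons.
\end{prop}
\begin{proof}
A wide sector $W\subset\Omega$ is closed and convex, and its angle is at least $2\pi/n$. We can thus choose $v\neq o$ on one of its boundary rays with $\rho v\in W$. For every $\lambda>0$, the side $I_\lambda=[\lambda v,\lambda\rho v]$ of $P(\lambda v)$ lies in $W$.

We claim that $d(o,I_\lambda)\to\infty$ as $\lambda\to\infty$. If not, there is a sequence of these segments which meet a fixed closed ball while both their endpoints go to infinity. Parametrize each by arclength from a point in the ball. By the Arzel\`a--Ascoli theorem, a subsequence converges to a line. This line lies in $W$, contrary to Lemma \ref{lem:noline}.

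By symmetry, all sides of $P(\lambda v)$ are at distance $d(o,I_\lambda)$ from $o$. So $P(\lambda v)$ contains the ball of that radius about $o$, and Lemma \ref{lem:polygon} finishes the proof.
\end{proof}

It remains to exhibit a wide sector in $\Omega$ for each of the two surfaces.

\section{Pentagons}

\subsection{Representation}

Each point of $\T_5$ has a unique representative $\overline\HH\cup\{\infty\}$ with $s=[0,1]$ and marked points
$$-x,\quad 0,\quad 1,\quad 1+y,\quad \infty,$$
where $x,y>0$. The coordinates $(x,y)$ give a homeomorphism $\T_5\to(0,\infty)^2$.

\subsection{A wide sector}

A surface lies on the axis of a reflection if and only if it has an anti-conformal automorphism permuting its marked points accordingly. The only anti-conformal automorphism that fixes $0$ and exchanges $1+y$ with $\infty$ is the inversion with center $1+y$ and radius $1+y$. It exchanges $1$ with $-x$ exactly when $y(1+x+y)=(1+y)^2$. So the axis of the reflection fixing the marked point $0$ is the graph $x=1+1/y$. Symmetrically, the reflection fixing $1$ has axis $y=1+1/x$. The one fixing $\infty$ has axis $x=y$.

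\begin{proof}[Proof of Theorem \ref{thm:pent}]
The set
$$W=\{x\geq1+1/y\}\cap\{y\geq1+1/x\}$$
is a wide sector, since its interior contains the point $x=y=2$. On $W$ we have $x,y>1$, so $-x$ and $1+y$ are outside $U$. Hence $W\subset\Omega$ and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Punctured triangles}

\subsection{Representation}

Each point of $\T_3$ has a unique representative $\overline\HH\cup\{\infty\}$ with $s=[0,1]$ and boundary marked points $0$, $1$, $\infty$. The position $\tau$ of the interior marked point gives a homeomorphism $\T_3\to\HH$.

\subsection{A wide sector}

The reflections fixing the marked points $0$, $1$ and $\infty$ are realized by the inversion in $|z-1|=1$, the inversion in $|z|=1$ and the map $z\mapsto1-\bar z$. Their axes are thus $|\tau-1|=1$, $|\tau|=1$ and $\operatorname{Re}\tau=\frac12$.

\begin{proof}[Proof of Theorem \ref{thm:tri}]
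The set
$$W=\{|\tau|\geq1\}\cap\{|\tau-1|\geq1\}$$
is a wide sector, since its interior contains $\frac12+i$. On $W$, the parallelogram law gives
$$\left|\tau-\tfrac12\right|^2=\tfrac12\left(|\tau|^2+|\tau-1|^2\right)-\tfrac14\geq\tfrac34,$$
so $\tau\notin U$. Hence $W\subset\Omega$ and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Linear divergence}

We treat both spaces at once. This section depends only on Section \ref{sec:prelim}.

\subsection{Stretching two annuli}

The double of the origin is the sphere $\CHAT$ with the involution $\iota(z)=1/\bar z$ and five marked points: the $n$th roots of unity, together with $0$ and $\infty$ when $n=3$. Choose arcs $e_1,e_2\subset\CHAT$ as follows:
\begin{itemize}
\item if $n=5$, take two non-adjacent sides;
\item if $n=3$, take one side, and the ray from $0$ to $\infty$ through the midpoint of another side.
\end{itemize}
The two arcs are disjoint, and each joins two marked points and avoids the others. The arc $e_i$ is invariant under $\iota$ and under a reflection $\sigma_i\in D_n$, and $\sigma_1\neq\sigma_2$.

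Let $A_i$ be the set of points whose spherical distance to $e_i$ lies in $(\varepsilon,2\varepsilon)$. For a small fixed $\varepsilon>0$, the $A_i$ are disjoint annuli, each separating two marked points from the other three. The annulus $A_i$ is invariant under $\iota$ and $\sigma_i$. Identify it conformally with the cylinder $(\RR/\ZZ)\times(0,m_i)$, where $m_i$ is its modulus.

Given $t_1,t_2\geq0$, change the conformal structure of the sphere by stretching the height of $A_i$ by the factor $e^{2t_i}$ for $i=1,2$, leaving the rest as it is. This gives a Riemann surface by the measurable Riemann mapping theorem \cite{Ahlfors}. An anti-conformal automorphism of a cylinder is an isometry preserving the horizontal and vertical directions, so it is still anti-conformal after stretching. In particular $\iota$ remains anti-conformal, and the new sphere is the double of a point $X(t_1,t_2)\in\T$. For the same reason, $X(t,0)$ lies on the axis of $\sigma_1$ and $X(0,t)$ lies on the axis of $\sigma_2$. The dilatation of the identity map shows that
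\begin{equation}\label{eq:lip}
d\big(X(t_1,t_2),X(t_1',t_2')\big)\leq\max_i|t_i-t_i'|.
\end{equation}

\subsection{Inner and outer radii}

\begin{lem}\label{lem:radii}
There is a constant $C\geq0$ such that for all $t_1,t_2\geq0$,
$$\max(t_1,t_2)-C\leq d\big(o,X(t_1,t_2)\big)\leq\max(t_1,t_2).$$
\end{lem}
\begin{proof}
The upper bound follows from \eqref{eq:lip}, as $X(0,0)=o$. Curves in $\CHAT$ that separate two marked points from the other three have spherical length bounded away from $0$. By the length--area inequality, annuli that separate the marked points in this way have modulus at most some constant $m$. The double of a $K$-quasiconformal map $X(t_1,t_2)\to o$ sends the stretched $A_i$ to such an annulus. Hence $e^{2t_i}m_i\leq Km$, and we can take $C=\max_i\frac12\log(m/m_i)$.
\end{proof}

\subsection{A loop around the origin}

\begin{lem}\label{lem:loop}
For every $t>C$, there is a closed curve $\Gamma$ of length at most $4nt$ which has non-zero winding number about $o$ and on which $t-C\leq d(o,\cdot)\leq t$.
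\end{lem}
\begin{proof}
Let $\gamma$ be the path from $X(t,0)$ to $X(t,t)$ to $X(0,t)$ obtained by changing one parameter at a time. It has length at most $2t$ by \eqref{eq:lip}, and it satisfies the distance bounds by Lemma \ref{lem:radii}. Its endpoints lie on different axes, so the polar angle changes along it by some $\theta\neq0$.

Follow $\gamma$ by the reverse of $\sigma_2\gamma$. This path goes from $X(t,0)$ to its image under the rotation $\sigma_2\sigma_1$, and the angle changes along it by $2\theta$. Its $n$ images under the powers of $\sigma_2\sigma_1$ join up into a closed curve $\Gamma$, along which the angle changes by $2n\theta\neq0$. Since $\Gamma$ consists of $2n$ images of $\gamma$ under isometries fixing $o$, it satisfies the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $b=d(o,p)$, and let $\Gamma$ be given by Lemma \ref{lem:loop} with $t=r+b+C$. On $\Gamma$ we have
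$$d(o,\cdot)\geq r+b\qquad\text{and}\qquad r\leq d(p,\cdot)\leq r+2b+C.$$
In particular $\Gamma$ misses $[o,p]$, so it has non-zero winding number about $p$ and meets both rays. Go out along $\eta$ from $\eta(r)$ to $\Gamma$, take the shorter way around $\Gamma$ to $\nu$, and come back along $\nu$ to $\nu(r)$. This path stays at distance at least $r$ from $p$. Its length is at most
$$2(2b+C)+2nt=2nr+D,\qquad\text{where } D=2(2b+C)+2n(b+C).\qedhere$$
\end{proof}

\end{document}
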